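\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Parameter test ideals beyond the Cohen-Macaulay case]{Global parameter test ideals beyond the Cohen-Macaulay case}
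\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of rings $S$ of prime characteristic, including all $F$-finite domains and all domains finitely generated over a field, we construct an ideal of $S$ which, for $r\gg0$, generates the parameter test ideal of the localization and of the completion of $S[t_1,\dots,t_r]$ at every maximal ideal. The ideal is given by a finite formula, and nothing is assumed about the non-Cohen-Macaulay locus.

We deduce that $S$ itself has a global parameter test ideal whenever its non-Cohen-Macaulay locus is zero-dimensional. This is sharp: in every prime characteristic there is a three-dimensional domain, singular only along a line, which has no global parameter test ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian ring of prime characteristic $p$, and let $A^\circ$ be the complement of its minimal primes. For an ideal $J$, write $J^{[p^e]}$ for the expansion of $J$ under the $e$th Frobenius map. Following Hochster and Huneke (cf.~\cite{HH90}), an element $z$ lies in the \emph{tight closure} $J^*$ if there is a $c\in A^\circ$ with $cz^{p^e}\in J^{[p^e]}$ for all large $e$.

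By a \emph{parameter ideal} of a local ring we mean an ideal generated by a full system of parameters. The ring is \emph{$F$-rational} when all such ideals equal their tight closures, and the following ideal records how far it is from being so.

\begin{defi}[cf.~\cite{S95} and \cite{KMVZ}]
The \emph{parameter test ideal} of a local ring $A$ is $\tau(A)=\bigcap_{\fq}(\fq:\fq^*)$, where $\fq$ ranges over the parameter ideals. An ideal $\tau$ of a ring $S$ is a \emph{global parameter test ideal} if $\tau S_P=\tau(S_P)$ and $\tau\widehat{S_P}=\tau(\widehat{S_P})$ for every prime $P$.
\end{defi}

Katzman, Murru, Velez and Zhang \cite{KMVZ} constructed such ideals for Cohen-Macaulay rings. They also found an ideal with the correct localizations for generalized Cohen-Macaulay local rings, and for rings whose non-Cohen-Macaulay points are isolated points of the non-$F$-rational locus.

In this paper we determine what happens when these restrictions are dropped. We work with the rings $S$ of Notation \ref{setup}, which include all domains that are $F$-finite, essentially of finite type over a field, or complete local.
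\begin{enumerate}
\item[(a)] A global ideal always exists once enough variables are adjoined. There are an ideal $\sigma\subseteq S$ and an integer $n$ such that, for $r\geq n$, the ideal $\sigma$ generates the parameter test ideal of the localization and of the completion of $S[t_1,\dots,t_r]$ at every maximal ideal, and at every prime $(P,t_1,\dots,t_r)$ (Theorem \ref{main}). The ideal $\sigma$ is given by the finite formula (\ref{formula}).
\item[(b)] If $S_P$ is Cohen-Macaulay for every non-maximal prime $P$, then $S$ has a global parameter test ideal, whatever its non-$F$-rational locus (Theorem \ref{isolated}). This covers all reduced $S$ of dimension at most two and all normal $S$ of dimension at most three.
\item[(c)] The parameter test ideal does not commute with localization for a certain three-dimensional domain whose non-Cohen-Macaulay locus is a line (Theorem \ref{example}). So the variables in (a) are needed, and (b) does not extend to one-dimensional non-Cohen-Macaulay loci.
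\end{enumerate}

\section{Tight closure and Koszul complexes}

In this section we describe the tight closures of all parameter ideals, in all local rings of all polynomial extensions of $S$, by means of one complex. We write $F^e_*$ for restriction of scalars and $F^e_R$ for extension of scalars along the $e$th Frobenius map. The Koszul complex on a sequence $g$ in a ring $A$ is $K(g;A)$, and it lives in non-negative homological degrees. For a complex $X$ we write $X_{\leq d}$ for the subcomplex of terms of homological degree at most $d$, and $\tr_{\leq d}X$, $\tr_{\geq d}X$ for the canonical truncations.

The following setting, which is that of \cite[\S6]{KMVZ} with excellence, finite dimension and equidimensionality added, is in force until the end of section \ref{secmain}.

\begin{notation}\label{setup}
Let $R$ be an excellent regular domain of characteristic $p$ and finite Krull dimension. Assume that each $F^e_*R$ is \emph{intersection flat}, i.e., that $F^e_R$ commutes with arbitrary intersections of submodules of a finitely generated module. Let $S=R/I$, where all minimal primes of $I$ have the same height $h$. Assume that $S$ has a completely stable parameter test element, i.e., an element $\gamma\in S^\circ$ which lies in $\tau(\widehat{S_P})$ for all $P$.
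\end{notation}

These conditions hold for every reduced, locally equidimensional ring with connected spectrum which is $F$-finite, essentially of finite type over a field, or complete local. In the first two cases $R$ can be chosen with $F^e_*R$ projective (cf.~\cite[Remark 13.6]{G}), and for the third see \cite[Proposition 5.3]{K}. Test elements are provided by \cite[Theorems 5.10 and 6.1]{HH94}.

Since $\gamma$ kills all nilpotents, $S$ is generically reduced. We replace $\gamma$ by a multiple so that $S_\gamma$ is regular. Let $A$ be a local ring of $S[t]=S[t_1,\dots,t_r]$, where $r\geq0$. Then $\widehat A_\gamma$ is regular. So one power of $\gamma$ kills the nilradical of $\widehat A$, and another is a test element for $\widehat A_{\rm red}$ by \cite[Theorem 6.1]{HH94}. Their product is a test element for $\widehat A$. It follows that $\fq^*\widehat A=(\fq\widehat A)^*$ for all parameter ideals $\fq$, and hence
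\begin{equation}\label{contract}
\tau(A)=\tau(\widehat A)\cap A .
\end{equation}
Let $H$ be the top local cohomology module of $A$, with its Frobenius action $F$. Let $0^*_H$ be the set of $\eta\in H$ for which some $c\in A^\circ$ kills $F^e(\eta)$ for all large $e$. Since $A$ is excellent and equidimensional, $\fq^*/\fq$ is the preimage of $0^*_H$ under the natural map $A/\fq\to H$ (cf.~\cite[Proposition 3.3]{S94}). The same holds for $\widehat A$.

Put $\omega=\Ext^h_R(S,R)$. The surjections $R/I^{[p^e]}\to R/I$ induce maps $\theta_e:\omega\to F^e_R(\omega)$. Lift $\gamma$ to $R$. By intersection flatness there is a smallest submodule $W\subseteq\omega$ with $\gamma\theta_e(\omega)\subseteq F^e_R(W)$ for all $e\geq0$. This is the global form of Smith's parameter test module \cite{S95}, which is computed in \cite[\S6]{KMVZ} as a $\star$-closure.

\begin{lem}\label{module}
Let $Q\supseteq I$ be a prime of $R[t]$, let $E$ be the injective hull of $R[t]/Q$, and use local duality to identify the top local cohomology module $H$ of $S[t]_Q$ with $\Hom_R(\omega,E)$. Then $0^*_H=\Hom_R(\omega/W,E)$.
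\end{lem}

\begin{proof}
For $\eta\in H$, the element $F^e(\eta)$ is the composition
\[
\omega\xrightarrow{\theta_e}F^e_R(\omega)\xrightarrow{F^e_R(\eta)}F^e_R(E)\longrightarrow F^e_{R[t]}(E)\cong E
\]
(cf.~\cite[Proposition 3.1]{KMVZ}). The third map is injective, because $F^e_*(R[t])$ is free over $F^e_*R\otimes_RR[t]$ on a basis containing $1$. As $F^e_R$ is exact, $\gamma F^e(\eta)=0$ if and only if $\gamma\theta_e(\omega)\subseteq F^e_R(\ker\eta)$. This holds for all $e$ if and only if $\eta(W)=0$, which proves the lemma whenever $\gamma\in\tau(S[t]_Q)$.

In particular the lemma holds for $r=0$, and this case shows that $W$ is unchanged when $\gamma$ is replaced by a power. For general $Q$ some power of $\gamma$ lies in $\tau(S[t]_Q)$, and we use that power.
\end{proof}

Since $\Ext^i_R(S,R)=0$ for $i<h$, there is a natural morphism $W[-h]\to\RHom_R(S,R)$. We dualize it and complete the result to a triangle
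\[
C\xrightarrow{\ \phi\ }S\longrightarrow M=\RHom_R(W,R)[h]\longrightarrow C[1]
\]
in the derived category of $R$. All three complexes are supported on $V(I)$.

\begin{prop}\label{koszul}
Let $T$ be the completion of $R[t]$ at a prime $Q\supseteq I$, and let $d=\dim T/IT$.
\begin{enumerate}
\item[(a)] $\HH^i_Q(T\otimes_RC)=0$ for $i>d$.
\item[(b)] If $x_1,\dots,x_d\in T$ generate a parameter ideal $\fq$ of $T/IT$, then $\fq^*/\fq$ is the image of the map $\HH_0(K(x;T)\otimes_RC)\to(T/IT)/\fq$ induced by $\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Local duality gives $\RG_Q(T\otimes M)\cong\Hom_R(W,E)[-d]$. The map from $\HH^d_Q(T/IT)$ to $\HH^d_Q(T\otimes M)$ is restriction from $\omega$ to $W$. It is surjective, which gives (a), and its kernel is $0^*_H$ by Lemma \ref{module}.

For a complex $X$ supported on $V(I)$, the map from the Koszul complex to the \v Cech complex on $x$ induces a natural map $\HH_0(K(x;T)\otimes X)\to\HH^d_Q(T\otimes X)$. For $X=M$ this is the inclusion into $\Hom_R(W,E)$ of the submodule killed by $x$. Hence the kernel of $(T/IT)/\fq\to\HH_0(K(x;T)\otimes M)$ is the preimage of $0^*_H$, which is $\fq^*/\fq$. The triangle now gives (b).
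\end{proof}

The complex $\RG_Q(T\otimes C)$ is the tight closure truncation of \cite{BMS}, which Ma and Quy \cite{MQ} used to characterize the local rings whose parameter test ideal contains the maximal ideal. The use of Koszul homology with coefficients in $M$ parallels the Koszul-Hironaka closure of \cite{EMRS} in characteristic zero, whose test ideal is computed there for Cohen-Macaulay rings.

\section{Further tools: a universal Koszul complex}

Proposition \ref{koszul} suggests that we allow Koszul complexes on arbitrary sequences. We now show that a single one of them accounts for all the others.

Represent $C$ by a complex of finitely generated free $R$-modules with $C^i=0$ for $i>\ell$, where $\ell\geq1$. Let $G$ be the chain complex $G_\ell\to\dots\to G_0$ with $G_i=\Hom_R(C^i,R)$. The morphism $\phi$ is given by a map $C^0\to S$, and we lift it to an element $\nu\in G_0$.

\begin{defi}
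A \emph{datum} over an $R$-algebra $A$ is a pair $(g,\psi)$, where $g$ is a finite sequence in $A$ and $\psi:G\to K(g;A)$ is an $R$-linear chain map. Its \emph{value} is the class of $\psi(\nu)$ in $A/((g)+IA)$.
\end{defi}

Up to signs, a chain map $G\to K(g;A)$ is the same as a cycle of degree zero in $K(g;A)\otimes_RC$. So for fixed $g$ the values form the image of $\HH_0(K(g;A)\otimes C)$ under $\phi$.

Fix bases $\mathcal B_i$ of the $G_i$. For a finite set $\Sigma$, let $U_\Sigma$ be the polynomial ring over $R$ in variables $g_j$, for $j\in\Sigma$, and $z_{b,J}$, for $b\in\mathcal B_i$ and $J\subseteq\Sigma$ with $|J|=i$. We take $z_{b,J}$ to be alternating in the order of $J$, like the basis element $e_J$ of $K(g;U_\Sigma)$. Define $\Psi$ and the polynomials $y_{b,J}$ by
\[
\Psi(b)=\sum_{|J|=i}z_{b,J}e_J,\qquad
\partial\Psi(b)-\Psi(\partial b)=\sum_{|J|=i-1}y_{b,J}e_J\qquad(b\in\mathcal B_i).
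\]
Then $(g,\Psi)$ is a datum over $U_\Sigma/(y)$, and every datum with $|\Sigma|$ elements is a specialization of it. Put
\[
q=p^\ell,\qquad\mu=2q\ell+1,\qquad
N_\Sigma=U_\Sigma\big/\big((y)+(g)^{[q]}+I^{[q]}U_\Sigma\big).
\]
Let $\xi_\Sigma\in N_\Sigma$ be the class of $\Psi(\nu)^q$, and let $\fj_m=\Ann_R\xi_\Sigma$, where $m=|\Sigma|$. We define
\begin{equation}\label{formula}
\fk=\{c\in R\,|\,c^q\in\fj_\mu\},\qquad \sigma=\fk/I\subseteq S .
\end{equation}

The choice of $\mu$ comes from a theorem of Church and Ellenberg. An \emph{FI-module} is a functor $\mathcal V$ from finite sets and injections to abelian groups. It is \emph{generated in degree $\leq a$} if each $\mathcal V(\Sigma)$ is the sum of the images of the $\mathcal V(\Sigma')$ with $\Sigma'\subseteq\Sigma$ and $|\Sigma'|\leq a$. It is \emph{free} if it has the form $\Sigma\mapsto\bigoplus_{\Sigma'\subseteq\Sigma}V(\Sigma')$ for a functor $V$ on finite sets and bijections. No finiteness is required of these groups.

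\begin{thm}[{\cite[Corollary B]{CE}}]\label{FI}
The kernel of a map from an FI-module generated in degree $\leq a$ to a free FI-module generated in degree $\leq b$ is generated in degree $\leq a+b+1$.
\end{thm}

\begin{lem}\label{stable}
$\fj_\mu\subseteq\fj_m$ for all $m\geq0$.
\end{lem}

\begin{proof}
For $\Sigma'\subseteq\Sigma$, define $U_\Sigma\to U_{\Sigma'}$ by killing the variables that have an index outside $\Sigma'$. This sends $y_{b,J}$ to $y_{b,J}$ if $J\subseteq\Sigma'$, and to zero otherwise. Thus $N_\Sigma$ is contravariant for injections, and $\xi_\Sigma\mapsto\xi_{\Sigma'}$. This settles the case $m\leq\mu$.

Grade $U_\Sigma$ by $\mathbb Z\times\mathbb Z^\Sigma$, with $\deg g_j=(0,\epsilon_j)$ and $\deg z_{b,J}=(1,-\sum_{j\in J}\epsilon_j)$, where the $\epsilon_j$ are the standard basis vectors. Then $y_{b,J}$ is homogeneous of degree $(1,-\sum_{j\in J}\epsilon_j)$, and $\xi_\Sigma$ lies in the component $N'_\Sigma$ of $N_\Sigma$ of degree $(q,0)$. This component has a functorial presentation
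\[
L^1_\Sigma\longrightarrow L^0_\Sigma\longrightarrow N'_\Sigma\longrightarrow0
\]
by free $R/I^{[q]}$-modules. A basis of $L^0_\Sigma$ consists of the monomials of degree $(q,0)$ outside $(g)^{[q]}$. A basis of $L^1_\Sigma$ consists of the formal products, of degree $(q,0)$, of a monomial outside $(g)^{[q]}$ and a symbol $y_{b,J}$.

Call the set of indices occurring in a basis element its support. Because the degree is $(q,0)$, the index of any $g_j$ which occurs also occurs in one of the $q$ factors of the form $z_{b,J}$ or $y_{b,J}$. So supports have at most $q\ell$ elements. Restriction to $\Sigma'$ keeps the basis elements supported in $\Sigma'$ and kills the others. Hence the $\Hom_{\Fp}(L^i_\Sigma,\Fp)$ are free FI-modules generated in degree $\leq q\ell$.

By Theorem \ref{FI}, $\Hom_{\Fp}(N'_\Sigma,\Fp)$ is generated in degree $\leq\mu$. Therefore the map $N'_\Sigma\to\prod_{\Sigma'\subseteq\Sigma,\,|\Sigma'|\leq\mu}N'_{\Sigma'}$ is injective. As $\fj_\mu$ kills each of these $\xi_{\Sigma'}$, it kills $\xi_\Sigma$.
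\end{proof}

The ring $U_\Sigma/(y)$ is usually singular. The next lemma moves its datum to a regular ring, at the cost of a power of Frobenius which does not depend on $\Sigma$.

\begin{lem}\label{frob}
Let $U$ be an $R$-algebra, let $g$ and $y$ be finite sequences in $U$, and let $\Psi:G\to K(g;U/(y))$ be a chain map. There is a chain map $\psi:G\to F^\ell_*K(g^q,y;U)$ with $\psi(\nu)\equiv\Psi(\nu)^q$ modulo $(g^q,y)$.
\end{lem}

\begin{proof}
The complex $K(y;U)$ computes $U\otimes^{\mathrm L}_{\Fp[Y]}\Fp$, where the variables $Y$ map to $y$. So it is quasi-isomorphic to the complex of a simplicial commutative $U$-algebra $D$. Frobenius gives a $U$-linear map $D\to F_*D$ which vanishes on $\HH_j=\pi_j$ for all $j>0$ (cf.~\cite[\S11]{BS}). We recall Gabber's argument for this. As a map of pointed simplicial sets, Frobenius factors through the multiplication $D\times D\to D$. Multiplication vanishes on $D\times0$ and on $0\times D$, and these generate $\pi_j(D\times D)$.

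If a morphism $X\to X'$ vanishes on $\HH_j$, then $\tr_{\geq j}X\to X'$ factors through $\tr_{\geq j+1}X'$. Applying this for $j=1,\dots,\ell$, we see that the composition $\tr_{\geq1}D\to D\to F^\ell_*D$ factors through $\tr_{\geq\ell+1}F^\ell_*D$. We obtain a morphism $U/(y)\to\tr_{\leq\ell}F^\ell_*D$ in the derived category of $U$ which is the $q$th power map on $\HH_0$. Tensor it with $K(g;U)$ and compose with $\Psi$ to get
\[
G\longrightarrow K(g;U)\otimes_U\tr_{\leq\ell}F^\ell_*D .
\]
The complex $K(g;U)\otimes\tr_{\geq\ell+1}F^\ell_*D$ has homology only in degrees above $\ell$, and $G$ is a complex of free modules in degrees $0,\dots,\ell$. So our morphism lifts to $K(g;U)\otimes F^\ell_*D\cong F^\ell_*K(g^q,y;U)$, and the lift is represented by a chain map.
\end{proof}

\begin{thm}\label{universal}
\begin{enumerate}
\item[(a)] The ideal $\fk$ kills the value of every datum over every $R$-algebra which is a regular ring.
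\item[(b)] There is a datum $(g_1,\dots,g_m,\psi)$ over a polynomial ring $R[t_1,\dots,t_s]$ whose value has annihilator $\fk$ in $R$, and for which the $g_j$ and $\psi(\nu)$ are forms of positive degree.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $(g,\psi)$ be a datum over the regular ring $A$, and let $c\in\fk$. Lemma \ref{stable} and specialization give $(c\psi(\nu))^q\in((g)+IA)^{[q]}$. Frobenius is faithfully flat on $A$, so $c\psi(\nu)\in(g)+IA$.

(b) By (a) it is enough to make the annihilator lie in $\fk$. Apply Lemma \ref{frob} to $U_\Sigma$ with $|\Sigma|=\mu$. We get a datum over $F^\ell_*U_\Sigma$ whose value is $\xi_\Sigma\in F^\ell_*N_\Sigma$, and this has annihilator $\fk$. Note that $F^\ell_*U_\Sigma$ is a polynomial ring over $F^\ell_*R$.

By Popescu's theorem (cf.~\cite[Tags 07GC and 07CI]{St}), $R$ is a filtered colimit of rings $R_\lambda$, each \'etale over some polynomial ring $\Fp[b_1,\dots,b_k]$. So $F^\ell_*R$ is the filtered colimit of the rings
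\[
R\otimes_{R_\lambda}F^\ell_*R_\lambda=R[v_1,\dots,v_k]/(v_1^q-b_1,\dots,v_k^q-b_k).
\]
A datum involves finitely many elements and equations, so ours descends to a polynomial ring over one of these. The annihilator of the value does not grow. Now lift the sequence to the corresponding polynomial ring over $R[v]$ and append the regular sequence $v_i^q-b_i$. The new Koszul complex maps onto the old one by a quasi-isomorphism, so the chain map lifts. We now have a datum $(g,\psi)$ over a polynomial ring over $R$, with annihilator inside $\fk$.

Finally take $\delta\gg0$ and use one more variable to homogenize each $g_j$ to degree $\delta$, and the entries of $\psi|_{G_i}$ to degree $\delta(\ell+1-i)$. The result is again a datum. It specializes to $(g,\psi)$, so its annihilator still lies in $\fk$.
\end{proof}

\section{From Koszul complexes to systems of parameters}

The sequence in Theorem \ref{universal}(b) may be far too long to be a system of parameters. In this section we shorten it by adjoining nilpotents and roots, and then perturb it.

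\begin{lem}\label{shorten}
Let $g_1,\dots,g_m$ be elements of an $\Fp$-algebra $R_1$ and let $d\geq1$. For $N\geq1$ put
\[
R_2=R_1[w_j]/(w_j^N-g_j),\qquad R_3=R_2[u_{ij}]/(u_{ij}^2),\qquad f_i=\sum_jw_ju_{ij},
\]
where $1\leq i\leq d$ and $1\leq j\leq m$. For some $N$ there is an $R_1$-linear chain map $K(g;R_1)_{\leq d}\to K(f_1,\dots,f_d;R_3)$ which is split injective on $\HH_0$.
\end{lem}

\begin{proof}
We first work over $\Lambda=\Fp[w_1,\dots,w_m]$. Let $L=K(w;\Lambda)_{\leq1}$. After inverting any $w_j$, the complex $L$ is homotopy equivalent to a free module in degree one. So $X=\tr_{\leq d-1}L^{\otimes d}$ has $(w)$-power torsion homology, and
\[
\varinjlim_N\Hom_{D(\Lambda)}(K(w^N;\Lambda),X)=\HH^0(\RG_{(w)}X)=\HH_0(X)=\Lambda/(w).
\]
Thus for some $N$ there is a morphism $K(w^N;\Lambda)\to X$ which sends $1$ to $1$ on $\HH_0$. Its restriction to $K(w^N;\Lambda)_{\leq d}$ lifts to a chain map into $L^{\otimes d}$, since the obstruction is a morphism to a module placed in degree $d+1$. Base change gives a chain map
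\[
K(g;R_1)_{\leq d}\longrightarrow K(w^N;R_2)_{\leq d}\longrightarrow R_2\otimes_\Lambda L^{\otimes d}
\]
which induces the isomorphism $R_1/(g)\cong R_2/(w)$ on $\HH_0$.

Now fix $i$, and grade $R_2[u_{i1},\dots,u_{im}]/(u_{ij}^2)$ by the degree in the $u_{ij}$. Multiplication by $f_i$ from degree $m-1$ to degree $m$ is a copy of $R_2\otimes L$, and it is a direct summand of the Koszul complex on $f_i$. Taking the tensor product over all $i$ shows that $R_2\otimes L^{\otimes d}$ is a direct summand of $K(f;R_3)$.
\end{proof}

\begin{prop}\label{realize}
Let $s$ and $m$ be as in Theorem \ref{universal}(b). Let $P\supseteq I$ be a prime of $R$, let $d=\dim S_P$, and let $r\geq s+(d+1)(m+d)$. If $c\in\widehat{R_P}$ is not in $\fk\widehat{R_P}$, then its image is not in $\tau(\widehat{S_P}[\![t_1,\dots,t_r]\!])$.
\end{prop}

\begin{proof}
If $d=0$, then $S_P$ is a field, $C_P$ is exact and $\fk R_P=R_P$, so there is nothing to prove. Let $d\geq1$. In this proof we write $(R,\fm)$, $S$ and $C$ for the base changes to $\widehat{R_P}$. Choose $x_1,\dots,x_d\in\fm$ lifting a system of parameters of $S$.

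The annihilator of an element commutes with flat base change, so $c$ does not kill the value of the datum in Theorem \ref{universal}(b). By homogeneity this remains true over $R_1=R[t_1,\dots,t_s]/(t_1^\lambda,\dots,t_s^\lambda)$ for $\lambda\gg0$. By Krull's intersection theorem it remains true when $S$ is replaced by $\overline S=S/\fm^aS$ for $a\gg0$. Append $x_1^a,\dots,x_d^a$ to the sequence $g$, which now has $m+d$ elements. We have a class in $\HH_0(K(g;R_1)\otimes C)$ whose image in $R_1/(g)\otimes\overline S$ is not killed by $c$.

By Proposition \ref{koszul}(a), $\RG_\fm C$ is represented by a bounded complex $\Gamma$ of $\fm$-power torsion modules with $\Gamma^i=0$ for $i>d$. The homology of $K(g;R_1)\otimes C$ has finite length, so our class comes from a cycle of degree zero in $K(g;R_1)\otimes\Gamma$. Such a cycle lies in $K(g;R_1)_{\leq d}\otimes\Gamma$. Apply the chain map of Lemma \ref{shorten}. We obtain a cycle $v\in K(f;R_3)\otimes\Gamma$ whose image in $R_3/(f)\otimes\overline S$ is not killed by $c$.

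Let $\overline S\to\mathcal E$ be a minimal injective resolution over $R$; its terms are $\fm$-power torsion. Represent the composition $\Gamma\to C\to S\to\overline S$ by a chain map $\alpha:\Gamma\to\mathcal E$. Then
\[
\partial v=0,\qquad\alpha(v)=z+\partial v'
\]
for some $v'\in K(f;R_3)\otimes\mathcal E$ and some $z\in R_3\otimes\overline S$ with $cz\notin(f)$. Choose $b\geq a$ such that $\fm^b$ kills $v$ and $v'$, and put $f'_i=f_i+x_i^b$. The two equations remain true with the differential of $K(f';R_3)$ in place of that of $K(f;R_3)$. Also $f$ and $f'$ have the same image in $R_3\otimes\overline S$. Hence $c$ does not kill the image of
\[
\HH_0(K(f';R_3)\otimes C)\longrightarrow R_3/(f')\otimes S .
\]

The ring $R_3$ is finite and free over $R$. It is obtained by adjoining $s+(d+1)(m+d)$ variables, all nilpotent modulo $\fm$, subject to the same number of relations. After adding superfluous variables and setting them to zero, we may write $R_3=T/(y_1,\dots,y_r)$, where $T$ is a power series ring in $r$ variables over $R$ and $y$ is a regular sequence. Lift $f'$ to $T$. As the $f_i$ are nilpotent in $R_3$, the $r+d$ elements $y,f'$ generate a parameter ideal $\fq$ of $T/IT$. The map $K(y,f';T)\to K(f';R_3)$ is a quasi-isomorphism, so Proposition \ref{koszul}(b) gives $c\fq^*\not\subseteq\fq$.
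\end{proof}

\section{Stable and global parameter test ideals}\label{secmain}

We now put these tools together. Let $Z=\Ann_S(\omega/W)$. Smith \cite{S95} proved that the parameter test ideal of a complete Cohen-Macaulay local ring localizes, Katzman \cite{K} gave an algorithm for it, and \cite[Theorem 6.3]{KMVZ} shows that $Z$ gives the parameter test ideal at every Cohen-Macaulay prime. The ideal $Z$ sees only the top local cohomology, and at other primes it can be too large. We show that the ideal $\sigma$ of (\ref{formula}) takes its place there.

\begin{lem}\label{extended}
If $A$ is a complete local ring of characteristic $p$, then $\tau(A[\![t_1,\dots,t_r]\!])$ is extended from $A$.
\end{lem}

\begin{proof}
Write $\tau$ for this ideal, and let $\fa\subseteq A$ be the ideal of constant terms of its elements. Let $\iota$ be the endomorphism of $A[\![t]\!]$ with $t_i\mapsto t_i^N$. The ring is free over the image of $\iota$ on the monomials $t^\beta$ with $0\leq\beta_i<N$. Write $c\in\tau$ as $\sum_\beta t^\beta\iota(c_\beta)$.

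Let $\fq$ be a parameter ideal and $z\in\fq^*$. Then $\iota(\fq)$ generates a parameter ideal whose tight closure contains $\iota(z)$. So $c\,\iota(z)\in\bigoplus_\beta t^\beta\iota(\fq)$, that is, $c_\beta z\in\fq$ for all $\beta$. Thus $c_\beta\in\tau$. The constant term of $c_\beta$ is the coefficient of $t^\beta$ in $c$, and $N$ is arbitrary, so $\tau\subseteq\fa A[\![t]\!]$. It follows that $\fa A[\![t]\!]=\tau+(t)\fa A[\![t]\!]$, and Nakayama's lemma finishes the proof.
\end{proof}

\begin{thm}\label{main}
Let $S$ be as in Notation \ref{setup}. There is an integer $n$ with the following property. Let $r\geq0$, let $Q$ be a prime of $S[t_1,\dots,t_r]$, let $P=Q\cap S$, and let $A$ be $S[t_1,\dots,t_r]_Q$ or its completion.
\begin{enumerate}
\item[(a)] We have $\sigma A\subseteq\tau(A)\subseteq ZA$.
\item[(b)] If $\height Q-\height P\geq n$, then $\tau(A)=\sigma A$. In particular this holds if $r\geq n$ and $Q$ is either maximal or equal to $(P,t_1,\dots,t_r)$.
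\item[(c)] If $S_P$ is Cohen-Macaulay, then $\sigma A=\tau(A)=ZA$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $n=s+(\dim S+1)(m+\dim S)$, with $s$ and $m$ as in Theorem \ref{universal}(b). By (\ref{contract}) and faithful flatness we may assume that $A$ is complete.

(a) For a parameter ideal $\fq$, Proposition \ref{koszul}(b) shows that each element of $\fq^*/\fq$ is the value of a datum over a regular ring. So $\sigma\fq^*\subseteq\fq$ by Theorem \ref{universal}(a). Next, $0^*_H$ is the union of the images of the $\fq^*/\fq$, so $\tau(A)$ kills it. By Lemma \ref{module} and Matlis duality, $\Ann_A0^*_H=ZA$.

(b) Let $k=\height Q-\height P$ and $A_0=\widehat{S_P}[\![y_1,\dots,y_k]\!]$, with maximal ideal $\fn$. Lemma \ref{extended} and Proposition \ref{realize} give $\tau(A_0)\subseteq\sigma A_0$. The map $\widehat{S_P}\to A$ is flat, and its closed fiber is regular of dimension $k$. Send the $y_i$ to lifts of a regular system of parameters of that fiber. This defines a flat local map $A_0\to A$ for which $\fn A$ is maximal.

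If $\fq$ is a parameter ideal of $A_0$, then $\fq A$ is one of $A$, and $\fq^*A\subseteq(\fq A)^*$. So $\tau(A)\subseteq(\fq:\fq^*)A$ by flatness. Since $A_0$ is complete, Chevalley's lemma shows that for each $j$ some finite intersection of the ideals $\fq:\fq^*$ lies in $\tau(A_0)+\fn^j$. Finite intersections commute with flat extension, so
\[
\tau(A)\subseteq\bigcap_j(\sigma A+\fn^jA)=\sigma A .
\]
For the last sentence of (b), note that such a $Q$ is a closed point of its fiber, so that $k=r$.

(c) Here $A$ is Cohen-Macaulay, so the maps $A/\fq\to H$ are injective and $\tau(A)=\Ann_A0^*_H=ZA$. This holds for every $r$ and every $Q$ over $P$. Taking $Q=(P,t_1,\dots,t_n)$ and comparing with (b) gives $\sigma S_P=ZS_P$.
\end{proof}

By (b), $\sigma$ depends only on $S$, and we call it the \emph{stable parameter test ideal}. Excellent $F$-rational rings are Cohen-Macaulay, so (a) and (c) show that $V(\sigma)$ is the non-$F$-rational locus. When $R$ is a polynomial ring over a finite field and $\gamma$ is given, $\sigma$ is computable: $W$ is a $\star$-closure, $G$ and $\nu$ come from free resolutions, and (\ref{formula}) requires only a colon ideal and elimination. We make no claim that this algorithm is practical, or that our value of $n$ is close to the best one.

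We can now remove the hypothesis on the non-$F$-rational locus from \cite[Theorem 6.9]{KMVZ}, and include completions.

\begin{thm}\label{isolated}
Let $S$ be as in Notation \ref{setup}. If $S_P$ is Cohen-Macaulay for every non-maximal prime $P$, then $S$ has a global parameter test ideal.
\end{thm}

\begin{proof}
By Theorem \ref{main}(c), $Z/\sigma$ is supported at maximal ideals. So it has finite length and is the direct sum of its localizations at finitely many maximal ideals $P_i$. The ideal $\tau(\widehat{S_{P_i}})$ lies between the extensions of $\sigma$ and $Z$. Since $Z/\sigma$ has finite length, it is extended from $S_{P_i}$, and by (\ref{contract}) it equals $\tau(S_{P_i})\widehat{S_{P_i}}$. Define $\tau$, with $\sigma\subseteq\tau\subseteq Z$, by
\[
\tau/\sigma=\bigoplus_i\tau(S_{P_i})/\sigma S_{P_i}.
\]
This has the required localization and completion at each $P_i$. At any other prime $\sigma$, $\tau$ and $Z$ agree, and Theorem \ref{main}(a) applies.
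\end{proof}

\section{A domain with no global parameter test ideal}

In this last section we construct a two-dimensional domain $A$ and an element $c$ which lies in its parameter test ideal after every extension of the ground field, but not after a variable is adjoined.

Let $k$ be an algebraically closed field of characteristic $p$. Let $E\subset\mathbb P^2$ be a smooth cubic which misses the three coordinate points and meets the line $X_1=0$ transversally, and let $(B,\fn)$ be its homogeneous coordinate ring. Let $D_2$ be the divisor cut out by $X_1$. Choose cubic forms $c_1,c_3$ which cut out reduced divisors $D_1,D_3$ on $E$, disjoint from each other and from the coordinate lines. Put
\[
c=X_1c_1c_3\in B_7,\qquad D=D_1+D_2+D_3,\qquad\Lambda=\bigoplus_{i\in\mathbb Z}\HH^0(D,\cO_D(i)).
\]

The ring $B$ is Gorenstein, $\HH^2_\fn(B)$ lives in degrees $\leq0$, and its socle is its one-dimensional component of degree zero. So $\Lambda/(B/cB)\cong(0:_{\HH^2_\fn(B)}c)(-7)$ vanishes in degrees above $7$, and its socle is its one-dimensional component of degree $7$. Let $\rho:\Lambda_7\to k$ be a linear form with kernel $(B/cB)_7$. A form of degree $7$ which vanishes at all points of $D$ but one, say $o$, is a multiple of $c$, since $h^0(\cO_E(o))=1$. Thus $\rho$ is nonzero on each coordinate of $\Lambda_7$, and the pairing
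\begin{equation}\label{pairing}
\Lambda_7\times\Lambda_0\to k,\qquad(\theta,f)\mapsto\rho(\theta f)
\end{equation}
is perfect.

Let $v_j=X_j^2$ and $V=\langle v_1,v_2,v_3\rangle\subseteq B_2$. Let $u_j\in\Lambda_{-2}$ equal $1/v_j$ on $D_j$ and zero on the rest of $D$. Then
\begin{equation}\label{relations}
v_1u_1+v_2u_2+v_3u_3=1,\qquad v_1u_2=0 .
\end{equation}
Define a graded subspace $A\subseteq B$ by
\begin{gather*}
A_1=A_3=A_5=0,\qquad A_2=V,\qquad A_7=kc,\\
A_9=\{b\in B_9\,|\,\rho(bu_j)=0\text{ for }j=1,2,3\},
\end{gather*}
and $A_i=B_i$ in all other degrees. Since $cB_2\subseteq A_9$, this is a subring and $cB\subseteq A$. It has finite codimension in $B$, so it is a finitely generated domain which is regular away from its homogeneous maximal ideal $\fm$, and $A_\fm$ has depth one.

\begin{lem}\label{in}
For every field extension $k\subseteq K$, we have $c\in\tau((A\otimes_kK)_\fm)$.
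\end{lem}

\begin{proof}
We extend scalars to $K$ and keep the notation. First we recall why $\fn$ kills the tight closure of zero in $\HH^2_\fn(B)$. That submodule is stable under Frobenius, and it has finite length because the singularity is isolated. For $i>0$, Frobenius is injective on $\HH^1(\cO_E(-i))$: over $\overline K$ its kernel is a quotient of $\HH^0((F_*\cO_E/\cO_E)(-i))\subseteq\HH^0(\Omega^1_E(-pi))=0$. So the submodule lies in degree zero.

By (\ref{contract}) we may complete. Let $x_1,x_2$ be a system of parameters of $\widehat A$, with components $\overline x_1,\overline x_2\in V$ of degree two. We claim that $1$ is not in the span of the products $\overline x_iu_j$. Otherwise $1=\sum w_ju_j$ with $w_j\in\langle\overline x_1,\overline x_2\rangle$, so $w_j=v_j$ on $D_j$. A nonzero quadric has at most six zeros on $E$, so $w_1=v_1$ and $w_3=v_3$. Then $w_2\in\langle v_1,v_3\rangle$, and $X_2^2/X_3^2$ is constant on $D_2$. This is impossible for three distinct points of the line $X_1=0$.

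By (\ref{pairing}) there is therefore a $\theta\in\Lambda_7$ with $\rho(\theta)=1$ and $\rho(\theta\overline x_iu_j)=0$ for all $i,j$. Lift $x_2\theta$ and $-x_1\theta$ to elements $b_1,b_2\in\widehat B$ of order at least $9$. The choice of $\theta$ gives $b_1,b_2\in\widehat A$. We have $x_1b_1+x_2b_2=cz$ for some $z\in\widehat B$. The connecting maps
\[
\HH_2\big(x;\Lambda/(B/cB)\big)\longrightarrow\HH_1(x;\widehat B/c\widehat B)\longrightarrow(0:_{\widehat B/x\widehat B}c)
\]
in Koszul homology are isomorphisms, since $x$ generates the unit ideal of $\Lambda\otimes_B\widehat B$ and is a regular sequence on $\widehat B$. They take $\theta$ to $\pm z$, so $z$ spans the socle of $\widehat B/x\widehat B$. By the first paragraph,
\[
(x\widehat A)^*\subseteq(x\widehat B)^*\subseteq x\widehat B+Kz .
\]
Since $c\widehat B\subseteq\widehat A$ and $cz\in x\widehat A$, we conclude that $c(x\widehat A)^*\subseteq x\widehat A$.
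\end{proof}

\begin{lem}\label{out}
$c\notin\tau(A[t]_{(\fm,t)})$.
\end{lem}

\begin{proof}
Give $t$ degree zero. Let $x_1=v_1+tv_2$, $x_2=v_3$ and $\fq=(x_1,x_2,t^2)A[t]$. As $v_1$ and $v_3$ have no common zero on $E$, the ideal $\fq$ is $(\fm,t)$-primary. Choose $\theta\in\Lambda_7$ with $\rho(\theta)=1$, and lift $x_2\theta$ and $-x_1\theta$ to $b_1,b_2\in B_9[t]$. Then $x_1b_1+x_2b_2=cz$ with $z\in B_4[t]=A_4[t]$.

The ring $B/(v_1^{p^e},v_3^{p^e})$ vanishes in degrees above $4p^e$. So does $B[t]/\fq^{[p^e]}B[t]$, because $t$ is nilpotent in it. Hence $cz^{p^e}\in\fq^{[p^e]}B[t]$ and $c^2z^{p^e}\in\fq^{[p^e]}$ for all $e$. Thus $z\in\fq^*$.

Suppose that $cz\in\fq$, and work modulo $t^2$. Then $cz=x_1b'_1+x_2b'_2$ with $b'_i\in A_9[t]$. The sequence $x_1,x_2$ is regular on $B[t]/(t^2)$, so $(b'_1-b_1,b'_2-b_2)=\beta(x_2,-x_1)$ for some $\beta\in B_7[t]$. Put $\theta'=\theta+\beta$ and extend $\rho$ linearly over $k[t]$. Then $\rho(\theta')=1$, and $\rho(\theta'x_iu_j)=0$ for all $i,j$ because $b'_1,b'_2\in A_9[t]$. But (\ref{relations}) gives
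\[
t\equiv x_1(tu_1+u_2)+tx_2u_3\pmod{t^2}.
\]
Multiplying by $\theta'$ and applying $\rho$ yields $t\equiv0\pmod{t^2}$, a contradiction.
\end{proof}

\begin{thm}\label{example}
Let $S=A[t]$, $P=\fm S$ and $Q=(\fm,t)$. Then $S$ is a three-dimensional domain of finite type over $k$, regular outside the line $V(P)$, and
\[
\tau(S_Q)S_P\neq\tau(S_P).
\]
In particular neither $S$ nor $S_Q$ has a global parameter test ideal.
\end{thm}

\begin{proof}
Since $S_P=(A\otimes_kk(t))_\fm$, Lemma \ref{in} gives $c\in\tau(S_P)$. Suppose that $fc\in\tau(S_Q)$ for some $f\in S\setminus P$. By (\ref{contract}) and Lemma \ref{extended}, the product of $c$ with each coefficient of $f$ lies in $\tau(S_Q)$. One of these coefficients is outside $\fm$, so $c\in\tau(S_Q)$. This contradicts Lemma \ref{out}.
\end{proof}

By Theorem \ref{isolated}, three is the least dimension of such a domain, and one is the least dimension of its non-Cohen-Macaulay locus. Our example is not normal. Theorem \ref{main} applies to normal rings of every dimension, but we do not know whether those of dimension four or more always have a global parameter test ideal before variables are adjoined.

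\end{document}
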